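\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Maximal adapted complexifications]{Maximal adapted complexifications
of homogeneous spaces via a rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=G/K$ be a Riemannian homogeneous space whose geodesics extend to
entire curves in $G^\C/K^\C$. Under suitable assumptions on these extensions,
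Halverscheid and Iannuzzi proved that the adapted complex structure has a
largest domain of definition, which is a component of the non-singular locus
of a natural map $P:TM\to G^\C/K^\C$. We give a short proof of their theorem
that uses neither the local theory of adapted complex structures nor Stein
theory. It consists in applying an elementary rank bound to the graph of $P$.
\end{abstract}

\maketitle

\section{Introduction}

A geodesic $\gamma$ of a complete real-analytic Riemannian manifold $M$
determines a map $x+iy\mapsto y\,\gamma'(x)$ from $\C$ to $TM$, called a
\emph{leaf}. A complex structure on a domain around the zero section is
\emph{adapted} if it makes all leaves holomorphic. Such structures were
introduced by Guillemin--Stenzel \cite{GS} and Lempert--Sz\H{o}ke \cite{LS1}.
Near the zero section they exist and are unique; see \cite{Bi}, \cite{Sz2} and
\cite{Le} for more general settings.

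How far the structure extends is known for several classes, among them the
symmetric spaces of compact type \cite{Sz1} and of non-compact type
\cite{BHH}. Halverscheid and Iannuzzi \cite{HI1} considered homogeneous spaces
$M=G/K$ with $\dim_\C G^\C=\dim_\R G$ whose geodesics can be continued to
complex time. Evaluating at time $i$ gives a map $P:TM\to G^\C/K^\C$, and
their main theorem (Theorem \ref{main} below) says:

\medskip\noindent
{\it The adapted complex structure is defined on the component of
$\{\det DP\neq0\}$ through the zero section, and every domain on which it is
defined lies in this component.}

\medskip\noindent
They applied it to naturally reductive spaces and to generalized Heisenberg
groups, and later to left-invariant metrics on semisimple groups \cite{HI2}.

The purpose of this note is to simplify the proof. The argument in \cite{HI1}
starts from the local existence theorem for adapted structures, and shows that
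$P$ is holomorphic by the extension method of \cite[Prop.~3.2]{Sz1}. To see
that $G^\C/K^\C$ is a manifold, it uses the Steinness of $G^\C$ \cite{He} and
the theory of reductive actions on Stein spaces \cite{Sn}. None of these
results is needed here.

Instead we observe that if a real-analytic map is holomorphic on leaves, then
the image of its differential lies in a complex subspace of dimension at most
$n=\dim M$ (Lemma \ref{rank}). For the map $(P,\id)$ this image is the graph
of $DP$, which has real dimension $2n$. So the graph is a complex subspace,
that is, $P$ is holomorphic. The Stein theory is replaced by the computation
of the norm of one matrix (Lemma \ref{closed}). Besides basic Lie theory, only
the identity principle and linear algebra are used.

Several ideas come from earlier work. From \cite{HI1} we keep the map $P$, the
pull-back of the complex structure, the use of analyticity to move away from
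the zero section, and the use of $G$-orbits to bound the rank of $DP$ from
below. Defining such a map by continuing geodesics to time $i$ is standard,
see \cite{Bi} and \cite[Sect.~2]{Fo}. Continuing linear relations between
tangent vectors from real to complex time is a technique of Lempert and
Sz\H{o}ke (\cite{LS1}, \cite[Sect.~5]{LS2}), and it also underlies the
construction of Hall and Kirwin \cite{HK}. Lemma \ref{rank} is a version of
this technique for maps with arbitrary target, which is what allows it to be
applied to a graph.

\section{Preliminaries}

Let $M$ be a connected, complete, real-analytic Riemannian manifold of
dimension $n$, regarded as the zero section of $TM$. Write $\gamma_v$ for the
geodesic with initial velocity $v\in TM$, and put
$$\ell_z(v):=y\,\gamma_v'(x),\qquad z=x+iy\in\C .$$
This is real-analytic in $(z,v)$, and
\begin{equation}\label{ell}
\ell_i=\id,\qquad \ell_x(TM)\subset M\ \text{ for } x\in\R,\qquad
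\ell_z(m)=m\ \text{ for } m\in M .
\end{equation}

Let $\Omega\subset TM$ be a domain, i.e., a connected open set, containing
$M$. A map $Q$ from $\Omega$ to a complex manifold is \emph{holomorphic on
leaves} if, for every $v\in TM$, the map $z\mapsto Q(\ell_z(v))$ is
holomorphic wherever it is defined. An \emph{adapted complexification} is such
a domain together with a real-analytic complex structure $J$ for which
$\id:\Omega\to(\Omega,J)$ is holomorphic on leaves. As in \cite{HI1},
real-analyticity is part of the definition: the holomorphic charts are
real-analytic maps on $TM$.

\begin{lem}\label{rank}
Let $\Omega\subset TM$ be a domain containing $M$, let $Y$ be a complex
manifold, and let $Q:\Omega\to Y$ be real-analytic and holomorphic on leaves.
Then for every $p\in\Omega$ the image of $DQ_p$ lies in a complex subspace of
dimension at most $n$.
\end{lem}

\begin{proof}
The assertion is that
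$$(u_0,\dots,u_n)\longmapsto DQ(u_0)\wedge\dots\wedge DQ(u_n)
\in\textstyle\bigwedge_\C^{n+1}TY$$
vanishes. This is a real-analytic section of a vector bundle over the
connected manifold $\Omega$, so it suffices to consider $p$ near one point
$m\in M$.

Choose holomorphic coordinates on $Y$ around $Q(m)$. Since $\ell_z(m)=m$,
there is a coordinate neighborhood $V$ of $m$ in $\Omega$ such that, for all
$|z|\le2$, the map $Q\circ\ell_z$ is defined on $V$ and takes values in this
chart. For $p\in V$, let $A(z)$ be the complex matrix of partial derivatives
of $Q\circ\ell_z$ at $p$ with respect to the $2n$ real coordinates of $V$.
These derivatives commute with $\partial/\partial\bar z$, so $A$ is
holomorphic on $\{|z|<2\}$.

For real $z$ the map $Q\circ\ell_z$ factors through the $n$-dimensional
manifold $M$, hence all minors of $A(z)$ of order $n+1$ vanish. By the
identity principle they also vanish at $z=i$, and $A(i)$ is the matrix of
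$DQ_p$.
\end{proof}

Now let $M=G/K$, where $G$ is a connected Lie group of isometries and $K$ is
compact. Denote their Lie algebras by $\g$ and $\kk$, and let
$\iota:G\to G^\C$ be the universal complexification \cite[Ch.~XVII]{Ho}. We
assume $\dim_\C G^\C=\dim_\R G$, so that $G^\C$ has Lie algebra $\g^\C$. The
restriction $\iota|_K$ extends to a holomorphic homomorphism
$\iota^\C:K^\C\to G^\C$. By the polar decomposition $K^\C=K\exp(i\kk)$, its
image is
$$L:=\iota^\C(K^\C)=\iota(K)\exp_{G^\C}(i\kk),$$
a complex Lie subgroup with Lie algebra $\kk^\C$.

\begin{lem}\label{closed}
The subgroup $L$ is closed. Hence $G^\C/L$ is a complex manifold of
dimension $n$.
\end{lem}

\begin{proof}
Extend an $\Ad(K)$-invariant inner product on $\g$ to a Hermitian product on
$\g^\C$. For $\xi\in\kk$ the operator $\ad\xi$ is real and skew-symmetric, so
$i\ad\xi$ is Hermitian with spectrum symmetric about $0$. In the operator norm
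this gives
\begin{equation}\label{norm}
\|\Ad(\iota(k)\exp i\xi)\|=e^{\|\ad\xi\|},\qquad k\in K,\ \xi\in\kk .
\end{equation}
Moreover $\xi\mapsto\|\ad\xi\|$ is a norm on $\kk$. Indeed, if $\ad\xi=0$,
then $\exp_G(\R\xi)$ is central in $G$ and contained in $K$, so it acts
trivially on $M$, and $\xi=0$.

Thus, if a sequence $\iota(k_\nu)\exp i\xi_\nu$ converges in $G^\C$, then
$(\xi_\nu)$ is bounded. A subsequence of $(k_\nu,\xi_\nu)$ converges in
$K\times\kk$, so the limit lies in $L$.
\end{proof}

\begin{rem}
The lemma, and with it everything below, remains true if $G$ acts on $M$ with
a kernel. In that case \eqref{norm} bounds $\xi_\nu$ modulo the central
subalgebra $\cc=\ker(\ad|_\kk)$, and it remains to see that
$\eta\mapsto\exp_{G^\C}i\eta$ is proper on $\cc$.

Let $\hat G$ be the simply connected group with Lie algebra $\g^\C$, and
$\sigma$ its conjugation with respect to $\g$. The image $\Gamma$ of
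$\pi_1(G)$ in $\hat G$ is central and pointwise fixed by $\sigma$. By
construction, $G^\C$ is the quotient of $\hat G$ by the smallest closed
complex normal subgroup containing $\Gamma$. The dimension assumption makes
that subgroup discrete, so it equals $\Gamma$. Hence
$h\Gamma\mapsto h\,\sigma(h)^{-1}$ is a continuous map $G^\C\to\hat G$, which
sends $\exp_{G^\C}i\eta$ to $\exp_{\hat G}2i\eta$. Finally, a connected normal
Lie subgroup of a simply connected Lie group is closed and simply connected
\cite[Sect.~3.18]{Va}. So $\exp_{\hat G}$ is a closed embedding on $i\cc$, and
properness follows.
\end{rem}

\section{The maximal adapted complexification}

We first give a criterion in which no group appears. It contains
\cite[Prop.~3.1]{HI1}, where condition (ii) results from equivariance.

\begin{prop}\label{criterion}
Let $X$ be a complex manifold of dimension $n=\dim M$, and let $P:TM\to X$ be
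a real-analytic map such that
\begin{itemize}
\item[(i)] $P$ is holomorphic on leaves;
\item[(ii)] for every $p\in TM$ the image of $DP_p$ spans $T_{P(p)}X$ over
$\C$.
\end{itemize}
Then $DP$ is non-singular along $M$. Let $\Omega_M$ be the connected component
of $\{p\in TM: DP_p\text{ is non-singular}\}$ containing $M$, and let $J_M$ be
the complex structure on $\Omega_M$ pulled back by $P$. Then $(\Omega_M,J_M)$
is an adapted complexification, and every adapted complexification
$(\Omega,J)$ satisfies $\Omega\subset\Omega_M$ and $J=J_M|_\Omega$.
\end{prop}

\begin{proof}
Both $TM$ and $X$ have real dimension $2n$, so (ii) gives:
\begin{equation}\label{test}
\text{if the image of $DP_p$ is a complex subspace, then $DP_p$ is
non-singular.}
\end{equation}

Let $m\in M$ and $w\in T_mM$. At $z=0$ the partial derivatives of
$z\mapsto\ell_z(w)$ are $w$, tangent to the zero section, and the
corresponding vertical vector $w^{\rm vert}$. By (i),
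$DP_m(w^{\rm vert})=i\,DP_m(w)$. So the image of $DP_m$ is the complex
subspace $DP_m(T_mM)+i\,DP_m(T_mM)$, and $DP_m$ is non-singular by
\eqref{test}. Thus $\Omega_M$ is defined. The structure $J_M$ is real-analytic
and makes $P|_{\Omega_M}$ locally biholomorphic, so it is adapted by (i).

Now let $(\Omega,J)$ be any adapted complexification. The map
$$Q=(P,\id):\Omega\longrightarrow X\times(\Omega,J)$$
is real-analytic and holomorphic on leaves. For $p\in\Omega$, the image of
$DQ_p$ is the graph of $DP_p$. It has real dimension $2n$, and by Lemma
\ref{rank} it lies in a complex subspace of dimension at most $n$. It
therefore equals that subspace, which means that
$$DP_p\circ J=i\,DP_p .$$
By \eqref{test}, $DP$ is non-singular on all of $\Omega$. Since $\Omega$ is
connected and contains $M$, we get $\Omega\subset\Omega_M$, and the last
equation says that $J=J_M|_\Omega$.
\end{proof}

The theorem of Halverscheid and Iannuzzi \cite[Thm.~3.2]{HI1} follows.

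\begin{theorem}\label{main}
Let $M=G/K$ be a Riemannian homogeneous space, with $G$ connected, $K$ compact
and $\dim_\C G^\C=\dim_\R G$. Suppose that
$\varphi:\C\times T_KM\to\g^\C$ is real-analytic and holomorphic in the first
variable, that $\varphi(\R\times T_KM)\subset\g$, and that
$$\gamma_v(t)=\exp_G(\varphi(t,v))\,K,\qquad t\in\R,\ v\in T_KM .$$
Then
$$P(g_*v):=\iota(g)\exp_{G^\C}(\varphi(i,v))\,\iota^\C(K^\C),
\qquad g\in G,\ v\in T_KM,$$
defines a real-analytic, $G$-equivariant map $P:TM\to G^\C/\iota^\C(K^\C)$
which is holomorphic on leaves. Its differential is non-singular along $M$.
The connected component $\Omega_M$ of the non-singular locus containing $M$ is
an adapted complexification, it contains every other one as an open complex
submanifold, and $P|_{\Omega_M}$ is locally biholomorphic.
\end{theorem}

\begin{proof}
By Lemma \ref{closed}, $X:=G^\C/L$ is a complex manifold of dimension $n$.
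Define $j:M\to X$ by $j(gK)=\iota(g)L$. For $w=g_*v$, the holomorphic curve
$$c_w:\C\to X,\qquad c_w(z):=\iota(g)\exp_{G^\C}(\varphi(z,v))\,L,$$
agrees with $j\circ\gamma_w$ on $\R$. By the identity principle it depends
only on $w$, so $P(w)=c_w(i)$ is well defined. The formula for $P$ shows that
it is $G$-equivariant. It is real-analytic because $(g,v)\mapsto g_*v$ is a
real-analytic surjective submersion.

For $u=y\,\gamma_w'(x)$ we have $\gamma_u(t)=\gamma_w(x+yt)$ for real $t$,
hence $c_u(z)=c_w(x+yz)$ for all $z\in\C$. At $z=i$ this reads
$$P(\ell_{x+iy}(w))=c_w(x+iy),$$
so $P$ is holomorphic on leaves.

By equivariance, the image of $DP_p$ contains the tangent space
$\g\cdot P(p)$ to the $G$-orbit of $P(p)$. Its complex span is
$\g^\C\cdot P(p)=T_{P(p)}X$, because $G^\C$ is transitive on $X$. Proposition
\ref{criterion} now applies.
\end{proof}

If $G/K$ is naturally reductive with decomposition $\g=\kk\oplus\mm$, then
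under the identification $T_KM\cong\mm$ the geodesics through the base point
are $t\mapsto\exp_G(tv)K$ (see \cite{BTV}). Taking $\varphi(z,v)=zv$ recovers
\cite[Cor.~3.3]{HI1}.

\begin{cor}
Let $M=G/K$ be naturally reductive, with $G$ connected, $K$ compact and
$\dim_\C G^\C=\dim_\R G$. Then the conclusions of Theorem \ref{main} hold for
$$P(g_*v)=\iota(g)\exp_{G^\C}(iv)\,\iota^\C(K^\C),\qquad g\in G,\ v\in\mm .$$
\end{cor}

\end{document}
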